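\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\h}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\PP}{\Phi^{+}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eset}{\varnothing}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\dist}{d}

\title[Minimality of the action on limit roots]{A short proof that irreducible Coxeter groups\\ act minimally on their limit roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be the Coxeter group of an irreducible based root system, and let $E$ be the set where the directions of the roots accumulate. Dyer, Hohlweg and Ripoll proved, through the convex geometry of the imaginary cone, that every $W$-orbit in $E$ is dense. In this article we derive their theorem directly from the formula for a reflection and from the fact that proper $W$-stable subspaces lie in the radical. The bilinear form may be degenerate and of any signature, and the simple roots may be linearly dependent. We also give short proofs of their theorems on faithfulness and on approximation by universal root subsystems, and we answer one of their questions on degenerate forms.
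\end{abstract}

\maketitle

\section{Introduction}

The roots of a finitely generated infinite Coxeter group $W$ form a discrete set, but their directions accumulate. The accumulation points are called \emph{limit roots}, and the set $E$ that they form was introduced by Hohlweg, Labb\'e and Ripoll~\cite{HLR}. Its convex hull is an affine section $\ol Z$ of the closed \emph{imaginary cone}, an object that comes from Kac--Moody theory~\cite{kac,dyer:imc}. The main theorem of Dyer, Hohlweg and Ripoll~\cite[Theorem~3.1]{DHR} says that, for an irreducible root system, $W$ acts \emph{minimally} on $E$. More precisely, the orbit of any root, and of any point of $\ol Z$, has all of $E$ in its closure. From it they derive their two other main results, on faithfulness and on approximation by universal root subsystems.

\smallskip

Their proof of minimality is the last link of a long chain. The limit roots of dihedral reflection subgroups are dense in $E$ by~\cite[Theorem~4.2]{HLR}. Dyer uses this to show that the closed convex hull of any orbit in $\ol Z$ is $\ol Z$~\cite[Theorem~7.5]{dyer:imc}. By Minkowski's theorem, every orbit closure then contains the extreme points of $\ol Z$. Finally, these points are shown to be dense in $E$~\cite[Theorem~3.4]{DHR}. That step uses the equality $\ol Z=\conv(E)$, the theorems of Perron--Frobenius and Straszewicz, and a contraction property of reflections~\cite[Theorem~3.11]{DHR}.

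We show that the contraction property, which is a one-line computation, is the only part of this chain that is needed. If the directions of roots $\rho_n$ tend to $x\in E$, then the reflections $s_{\rho_n}$ push towards $x$ every point that is not orthogonal to $x$. Outside the affine case, where $E$ is a single point, each orbit spans the whole space and so contains such a point. Hence each orbit has $x$ in its closure.

\smallskip

Playing a rank one limit against irreducibility is a classical idea in the theory of limit sets of linear groups; see Benoist~\cite[Lemme~2.5]{benoist:cones}, and Aoun and Guivarc'h~\cite[Theorem~2.9]{AG} for reducible actions. The limit sets of that theory are defined from proximal elements, not from roots. In~\cite[Appendix~A]{DHR}, $E$ is identified with such a set when the form is non-degenerate, but the identification takes the minimality theorem as an input. Our observation is that the reflections themselves supply a rank one limit at every limit root, so that neither proximal elements nor non-degeneracy are required. For signature $(n-1,1)$ and linearly independent simple roots, Higashitani, Mineyama and Nakashima~\cite[Theorem~1.3]{HMN} gave an independent proof of minimality. It relies on the fact, special to that signature, that distinct isotropic lines are never orthogonal. In the same signature, $E$ is also the limit set of a Kleinian group~\cite{HPR}.

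\smallskip

In \S\ref{se:prelim} we fix notation and reprove two standard lemmas. Minimality is proved in \S\ref{se:minimal} (Theorem~\ref{thm:minimal}), and a reader interested only in that theorem may stop there. In \S\ref{se:hull} we give a brief proof of the known equality $\ol Z=\conv(E)$. In \S\ref{se:univ} we prove the faithfulness and approximation theorems (Theorems~\ref{thm:faithful} and~\ref{thm:approx}). The appendix extends minimality to orbits in the whole projective space, which answers the question in~\cite[Remark~A.6(1)]{DHR}. The only facts on Coxeter groups that our proofs take for granted are the textbook statements (R1)--(R3) below.

\section{Roots, limit roots, and stable subspaces}\label{se:prelim}

Nothing in this section is new. We include the proofs so that the whole argument can be checked here.

\medskip

Let $V$ be a finite-dimensional real vector space with a symmetric bilinear form $B$. When $B(\rho,\rho)=1$, write $s_\rho(v)=v-2B(\rho,v)\rho$. A \emph{simple system} is a finite set $\Delta\subseteq V$ with the following properties:
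\begin{enumerate}[(i)]
\item some linear form $\varphi$ is positive on $\Delta$;
\item $B(\alpha,\beta)\in\ ]-\infty,-1]\cup\{-\cos(\pi/k)\mid k\in\mathbb Z_{\geq2}\}$ for distinct $\alpha,\beta\in\Delta$;
\item $B(\alpha,\alpha)=1$ for $\alpha\in\Delta$.
\end{enumerate}
The reflections $s_\alpha$, $\alpha\in\Delta$, generate a Coxeter group $W$ with length function $\ell$. Put $\Phi:=W(\Delta)$ and $\PP:=\Phi\cap\cone(\Delta)$. The pair $(\Phi,\Delta)$ is a \emph{based root system} of \emph{rank} $|\Delta|$. Restricting to $\Span(\Delta)$ changes neither $W$ nor any of the sets studied below, so we assume that $V=\Span(\Delta)$. The radical of $B$ is denoted by $V^\perp$.

The root system is \emph{irreducible} if the graph on $\Delta$ that joins non-orthogonal roots is connected. It is of \emph{indefinite type} if $B$ is not positive semi-definite. For the following facts, see~\cite[\S\S5.4, 5.6, 6.4]{humphreys}, and~\cite[\S1]{krammer} for the setting of based root systems.
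\begin{enumerate}[(R1)]
\item $\Phi=\PP\sqcup(-\PP)$. For $w\in W$ and $\alpha\in\Delta$, the root $w(\alpha)$ is positive if and only if $\ell(ws_\alpha)>\ell(w)$.
\item Each $w\in W$ makes exactly $\ell(w)$ positive roots negative.
\item If $\Phi$ is finite, then $B$ is positive definite. (This is not used before \S\ref{se:hull}.)
\end{enumerate}

\subsection{The normalized action}

Fix $\varphi$ as in (i) and let $V_1:=\varphi^{-1}(1)$. We write
\[
\h v:=v/\varphi(v)\qquad\text{and}\qquad w\cdot v:=\h{w(v)}
\]
whenever the denominators are nonzero. The normalized roots lie in the compact set $\conv(\h\Delta)$, and distinct positive roots have distinct normalizations. The set of \emph{limit roots} is the set of accumulation points
\[
E=E(\Phi):=\Acc(\h\Phi).
\]
So $x\in E$ if and only if $\h{\rho_n}\to x$ for some sequence of distinct positive roots $\rho_n$. The section of the imaginary cone by $V_1$ is
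\[
Z=Z(\Phi):=W\cdot K,\quad\text{where }K:=\{v\in\conv(\h\Delta)\mid B(v,\alpha)\leq0\text{ for all }\alpha\in\Delta\}.
\]
To see that $W$ does act on these sets, consider the compact convex set
\[
D:=\{v\in V_1\mid w(v)\in\cone(\Delta)\text{ for all }w\in W\}.
\]
As $\varphi$ is positive on $\cone(\Delta)\setminus\{0\}$, the rule $(w,v)\mapsto w\cdot v$ is an action by homeomorphisms on $\h\Phi\cup D$.

\begin{lem}\label{lem:basic}
~
\begin{enumerate}[(a)]
\item If $(\rho_n)$ is a sequence of distinct positive roots, then $\varphi(\rho_n)\to\infty$. Consequently $B(x,x)=0$ for all $x\in E$.
\item $E$ and $\ol Z$ are closed $W$-stable subsets of $D$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise we may pass to a subsequence that converges in $V$. Then $w_n:=s_{\rho_n}s_{\rho_{n+1}}$ tends to the identity, so $w_n(\Delta)\subseteq\PP$ for large $n$. By (R1) this gives $w_n=1$, although $\rho_n\neq\pm\rho_{n+1}$. The last claim follows from $B(\h\rho,\h\rho\,)=\varphi(\rho)^{-2}$.

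(b) Let $x=\lim\h{\rho_n}\in E$ and $w\in W$. By (R2), almost all $w(\rho_n)$ are positive. So $w(x)\in\cone(\Delta)$ and $w\cdot x=\lim\h{w(\rho_n)}\in E$. Next let $v\in K$. If $\alpha\in\Delta$ and $\ell(ws_\alpha)>\ell(w)$, then $ws_\alpha(v)-w(v)=-2B(v,\alpha)w(\alpha)$ lies in $\cone(\Delta)$ by (R1). Induction on the length gives $v\in D$, and the claim on $\ol Z$ follows.
\end{proof}

\subsection{Two consequences of irreducibility}

The next lemma is classical; compare \cite[\S\S2.6, 6.3]{humphreys}. Its second part disposes of the affine case.

\begin{lem}\label{lem:irred}
Suppose that $(\Phi,\Delta)$ is irreducible.
\begin{enumerate}[(a)]
\item A $W$-stable subspace $L$ of $V$ is either equal to $V$ or contained in $V^\perp$.
\item If $\delta\in V^\perp\cap\conv(\h\Delta)$, then $B$ is positive semi-definite and $E\cup\ol Z\subseteq\{\delta\}$.
\end{enumerate}
\end{lem}

\begin{proof}
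(a) Since $v-s_\alpha(v)=2B(\alpha,v)\alpha$, the space $L$ contains every simple root that is not orthogonal to it. If $L\not\subseteq V^\perp$, it therefore contains one simple root, then the neighbours of that root, and eventually all of $\Delta$.

(b) Write $\delta=\sum_{\alpha\in\Delta}c_\alpha\alpha$ with $c_\alpha\geq0$. If $c_\beta=0$, then $B(\delta,\beta)=0$ forces $c_\alpha=0$ for all neighbours $\alpha$ of $\beta$. As $\delta\neq0$, all the $c_\alpha$ are positive. So any $v\in V$ can be written as $\sum t_\alpha c_\alpha\alpha$, and $\delta\in V^\perp$ gives
\[
B(v,v)=-\frac12\sum_{\alpha\neq\beta}c_\alpha c_\beta B(\alpha,\beta)(t_\alpha-t_\beta)^2,
\]
where the sum is over ordered pairs. By connectedness, this is positive unless $v\in\real\delta$. Every $v\in E\cup K$ satisfies $B(v,v)\leq0$, hence equals $\delta$. Finally, $W$ fixes $\delta$.
\end{proof}

\section{Every $W$-orbit in $E$ is dense}\label{se:minimal}

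This section proves the main theorem, in the generality of~\cite[Theorem~3.1]{DHR}.

\begin{thm}\label{thm:minimal}
The following statements hold for every irreducible based root system $(\Phi,\Delta)$.
\begin{enumerate}[(a)]
\item $E\subseteq\ol{W\cdot z}$ for all $z\in\ol Z$.
\item $E=\ol{W\cdot z}$ for all $z\in E$.
\item $E=\Acc(W\cdot\h\alpha)=\ol{W\cdot\h\alpha}\setminus W\cdot\h\alpha$ for all $\alpha\in\Phi$.
\end{enumerate}
\end{thm}

\subsection{Reflections in roots close to a limit root}

For subsets $P$ of $\ol Z$, the following computation appears in~\cite[Theorem~3.11]{DHR}. In this section we only need the case where $P$ is a point.

\begin{lem}\label{lem:contract}
Let $(\rho_n)$ be distinct positive roots with $\h{\rho_n}\to x$, and let $P\subseteq V$ be a compact set disjoint from $x^\perp$. Then $s_{\rho_n}\cdot v$ is defined for all $v\in P$ once $n$ is large, and it tends to $x$ uniformly on $P$.
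\end{lem}

\begin{proof}
Since $\varphi(\rho_n)\to\infty$, we have, uniformly for $v$ in any compact subset of $V$,
\begin{equation}\label{eq:limit}
\frac{s_{\rho_n}(v)}{\varphi(\rho_n)^2}=\frac{v}{\varphi(\rho_n)^2}-2B(\h{\rho_n},v)\,\h{\rho_n}\ \longrightarrow\ -2B(x,v)\,x.
\end{equation}
The value of $\varphi$ at the limit is $-2B(x,v)$, which is bounded away from $0$ on $P$. So we may normalize both sides.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimal}}

\begin{proof}[Proof of (a) and (b)]
As $E$ is closed and $W$-stable, it suffices to show that $x\in\ol{W\cdot z}$ for all $x\in E$ and $z\in E\cup\ol Z$. If $x$ or $z$ lies in $V^\perp$, then $x=z$ by Lemma~\ref{lem:irred}(b). Otherwise $W(z)$ spans $V$ by Lemma~\ref{lem:irred}(a), so $B(x,w(z))\neq0$ for some $w\in W$. Choose distinct positive roots with $\h{\rho_n}\to x$. Then $(s_{\rho_n}w)\cdot z\to x$ by Lemma~\ref{lem:contract}.
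\end{proof}

\begin{proof}[Proof of (c)]
The set $A:=\Acc(W\cdot\h\alpha)$ is a closed $W$-stable subset of $E$. Its points are isotropic, so $A$ is disjoint from $W\cdot\h\alpha$. This gives the second equality. By (b), it remains to see that $A\neq\eset$ when $E\neq\eset$. In that case $W$ is infinite. It acts faithfully on $W(\alpha)$, because this set spans $V$ by Lemma~\ref{lem:irred}(a). So $W\cdot\h\alpha$ is infinite, and being bounded it has an accumulation point.
\end{proof}

\section{The convex hull of $E$}\label{se:hull}

The approximation theorem of \S\ref{se:univ} involves $\ol Z$, so we need to know how this set is related to $E$. The relation is due to Kac~\cite[Ch.~5]{kac} for Weyl groups, and to Dyer~\cite[Theorems~5.1 and~5.4]{dyer:imc} in general. The proof below follows their idea of using duality with the Tits cone.

\emph{From now on, $(\Phi,\Delta)$ is irreducible and of indefinite type.} Then $E\neq\eset$ by (R3), $D\cap V^\perp=\eset$ by Lemma~\ref{lem:irred}(b), and $E$ spans $V$ by Lemma~\ref{lem:irred}(a).

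\begin{thm}\label{thm:hull}
We have $\ol Z=D=\conv(E)$, and $B(x,z)\leq0$ for all $x\in E$ and $z\in D$.
\end{thm}

\begin{proof}
For the inequality, apply $\varphi$ to~\eqref{eq:limit} with $v=z$, and note that $\varphi(s_{\rho_n}(z))>0$.

We claim that if a linear form $f$ is positive on $E$, then $f\circ w$ is nonnegative on $\Delta$ for some $w\in W$. Indeed, the set $N(f):=\{\rho\in\PP\mid f(\rho)<0\}$ is finite, since its normalization has no accumulation point. If it contains a simple root $\alpha$, then $N(f\circ s_\alpha)=s_\alpha(N(f)\setminus\{\alpha\})$ by (R2). This set is smaller, and iterating proves the claim.

By Lemma~\ref{lem:basic}(b), $D$ contains $\conv(E)$ and $\ol Z$. Suppose that $z\in D\setminus\conv(E)$. Separating $z$ from the compact set $\conv(E)$ in $V_1$, we find a linear form $f$ that is positive on $E$ and negative at $z$. With $w$ as in the claim, $f(z)=(f\circ w)(w^{-1}(z))\geq0$, a contradiction. So $D=\conv(E)$.

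The compact convex set $D$ spans $V$, so it is the closure of its interior in $V_1$. Let $z$ be an interior point. For $x\in E$, the form $B(x,\cdot)$ is nonzero and is nonpositive on $D$, so $B(x,z)<0$. The claim, applied to $f=-B(z,\cdot)$, yields $w$ with $w^{-1}\cdot z\in K$. Thus $z\in Z$, and $D=\ol Z$.
\end{proof}

\begin{rem}
The two intermediate results on which the original proof of minimality rests are now corollaries. The closed convex hull of any orbit in $\ol Z$ contains $E$, so it equals $\ol Z$. The extreme points of $\ol Z$ form a non-empty $W$-stable subset of $E$, so they are dense in $E$.
\end{rem}

\section{Faithfulness and approximation by universal root subsystems}\label{se:univ}

We now prove the two other main results of~\cite{DHR}. The root system is still irreducible and of indefinite type. The first result is~\cite[Theorems~6.1 and~6.12]{DHR}.

\begin{thm}\label{thm:faithful}
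Suppose that $|\Delta|\geq3$, and let $U$ be a non-empty relatively open subset of $E$.
\begin{enumerate}[(a)]
\item $U$ spans $V$.
\item $U$ cannot be covered by countably many proper subspaces of $V$.
\item Only the identity of $W$ fixes $U$ pointwise. In particular, $W$ acts faithfully on~$E$.
\end{enumerate}
\end{thm}

For the second result, fix a norm on $V$ and let $\dist$ be the Hausdorff distance between non-empty compact sets. It satisfies
\begin{equation}\label{eq:conv}
\dist(\conv(X),\conv(Y))\leq\dist(X,Y).
\end{equation}
A finite set $\Delta'\subseteq\PP$ is called \emph{generic universal} if $B(\rho,\sigma)<-1$ for all distinct $\rho,\sigma\in\Delta'$. Such a set is a simple system, and its Coxeter group $W'\subseteq W$ has no braid relations. We write $\Phi':=W'(\Delta')$, $E':=E(\Phi')$ and $Z':=Z(\Phi')$.

\begin{thm}\label{thm:approx}
Suppose that $|\Delta|\geq3$. Let $X$ be a non-empty closed subset of $E$, let $\mathcal O$ be a non-empty set of $W$-orbits in $\Phi$, and let $\epsilon>0$ and $m\in\mathbb N$.
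\begin{enumerate}[(a)]
\item There is a generic universal set $\Delta'\subseteq\PP$ with $|\Delta'|\geq m$ such that:
\begin{enumerate}[(i)]
\item $\Delta'$ spans $V$, and the orbits that it meets are exactly those in $\mathcal O$;
\item each of $\h{\Delta'}$, $E'$ and $\h{\Phi'}\cup E'$ is at distance less than $\epsilon$ from $X$;
\item each of $\conv(\h{\Delta'})$ and $\ol{Z'}$ is at distance less than $\epsilon$ from $\conv(X)$.
\end{enumerate}
\item For each $z\in\ol Z$, there is a finite set $G\subseteq W\cdot z$ that spans $V$ and satisfies $|G|\geq m$, $\dist(G,X)<\epsilon$ and $\dist(\conv(G),\conv(X))<\epsilon$.
\end{enumerate}
If $|\Delta|=2$, the same holds for $X=E$ and $m=2$.
\end{thm}

\begin{rem}
~
\begin{enumerate}
\item To recover~\cite[Theorem~6.2]{DHR}, take $X=F\cap E$ for a non-empty face $F$ of $\ol Z$. Indeed, $F=\ol Z\cap\aff(F)$ is closed, and $F=\conv(F\cap E)$ because $F$ is a face of $\conv(E)$. The terminology also agrees: a set of positive roots that satisfies axiom (ii) of \S\ref{se:prelim} is the canonical simple system of the reflection subgroup it generates~\cite[Theorem~4.4]{dyer:ref}.
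\item In rank two, the statement in~\cite{DHR} also allows $F$ to be an endpoint of the segment $\ol Z$. That case has to be excluded. If $\Delta'$ is generic universal and spans $V$, then $E'$ spans $V$, so $E'$ contains both endpoints.
\end{enumerate}
\end{rem}

\subsection{Local spans and proof of Theorem~\ref{thm:faithful}}

In~\cite{DHR}, part (a) depends on an inductive construction of universal root subsystems by ``condensation'' of pairs of roots. A second route to faithfulness is sketched in~\cite[Remark~A.6(3)]{DHR}; it uses the Zariski density results of~\cite{benoist:asym,BH}. We need only Theorem~\ref{thm:minimal} and Lemma~\ref{lem:contract}.

\begin{proof}[Proof of Theorem~\ref{thm:faithful}]
(a) For each $x\in E$, choose an open neighbourhood $U_x$ of $x$ in $E$ whose span $L_x$ has the least possible dimension. Then $L_x$ lies in the span of every neighbourhood of $x$. Hence $L_{w\cdot x}=w(L_x)$ for $w\in W$, and $L_y\subseteq L_x$ for $y\in U_x$. Every orbit in $E$ meets $U_x$ by Theorem~\ref{thm:minimal}, so $\dim L_y\leq\dim L_x$ for all $x,y\in E$. All these dimensions are therefore equal, and
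\[
L_y=L_x\qquad\text{for all }y\in U_x.
\]

Call $x,y\in E$ \emph{adjacent} if $B(x,y)\neq0$. Given $x$, choose distinct positive roots with $\h{\rho_n}\to x$. If $y$ is adjacent to $x$, then Lemma~\ref{lem:contract} gives $s_{\rho_n}\cdot y\in U_x$, and hence $L_y=s_{\rho_n}(L_x)$, for all large $n$. So $L_y$ is the same for all points $y$ adjacent to $x$.

Now fix $x\in U$ and put $L:=L_x\subseteq\Span(U)$. Some point $y$ is adjacent to $x$, since $E$ spans $V$ and $x\notin V^\perp$. Put $L':=L_y$. By the previous paragraph, along any path $x=x_0,x_1,x_2,\dots$ of successively adjacent points, the spaces $L_{x_i}$ are $L,L',L,L',\dots$. For $u\in E$ and $\alpha\in\Delta$ we have $B(u,s_\alpha(u))=-2B(u,\alpha)^2$, so $s_\alpha\cdot u$ is equal or adjacent to $u$. Thus every point of $W\cdot x$ lies on such a path, and $w(L)\in\{L,L'\}$ for all $w\in W$.

Suppose that $L\neq V$. As $x\in L\setminus V^\perp$, Lemma~\ref{lem:irred}(a) shows that $L$ is not $W$-stable. So its orbit is $\{L,s_\alpha(L)\}$ for some $\alpha\in\Delta$. The sum and the intersection of these two spaces are $W$-stable, and the same lemma gives
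\[
V=L+s_\alpha(L)\subseteq L+\real\alpha,\qquad L\cap\alpha^\perp\subseteq L\cap s_\alpha(L)\subseteq V^\perp.
\]
Hence $V^\perp$ has codimension at most two. The quadratic form of $B$ takes both signs, so it factors as $B(v,v)=f(v)g(v)$ with $f,g$ linear. On $\Delta$ we have $g=1/f$. Since $|\Delta|\geq3$, the form $f$ has the same sign at two distinct simple roots $\beta,\gamma$. Then
\[
2B(\beta,\gamma)=\frac{f(\beta)}{f(\gamma)}+\frac{f(\gamma)}{f(\beta)}>0,
\]
which is impossible in a simple system. So $L=V$.

\smallskip

(b) By (a), a proper subspace meets the compact set $E$ in a closed subset with empty interior in $E$. Apply Baire's theorem.

\smallskip

(c) We conclude as in~\cite{DHR}. If $w$ fixes $U$ pointwise, then $U$ is covered by the eigenspaces of $w$ with positive eigenvalues. By (b), $w$ is a positive scalar. It preserves $B\neq0$, so $w=1$.
\end{proof}

\subsection{Ping-pong and proof of Theorem~\ref{thm:approx}}

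The idea of choosing roots close to pairwise non-orthogonal limit roots comes from~\cite[Lemma~6.21]{DHR}, and the hyperbolic case goes back to Edgar~\cite{edgar}. To locate $\Phi'$ and $E'$, we use the classical ping-pong argument. It replaces the study in~\cite{DHR} of lines meeting the isotropic cone, and the decomposition of the polytope $\conv(\h{\Delta'})$.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The set $\mathcal O$ is finite, since every orbit meets $\Delta$. We first find $k\geq\max(2,m,|\mathcal O|)$ and points $x_1,\dots,x_k\in E$ that span $V$, are pairwise non-orthogonal, and satisfy $\dist(\{x_1,\dots,x_k\},X)<2\epsilon/3$.

If $|\Delta|=2$, then $V$ is a plane of signature $(1,1)$, and we take the two points of $E$. If $|\Delta|\geq3$, take $p_1,\dots,p_k\in X$ with $\dist(\{p_1,\dots,p_k\},X)<\epsilon/3$. Allowing repetitions, we may assume that $k\geq\max(2,m,|\mathcal O|,\dim V)$. By Theorem~\ref{thm:faithful}(b), we can successively choose $x_i\in E$ with $\Vert x_i-p_i\Vert<\epsilon/3$, outside the hyperplanes $x_1^\perp,\dots,x_{i-1}^\perp$, and outside $\Span(x_1,\dots,x_{i-1})$ if this span is not yet $V$. These points have the required properties.

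By Theorem~\ref{thm:hull}, $B(x_i,x_j)<0$ for $i\neq j$. In particular the $x_i$ are distinct. Take pairwise disjoint closed balls $U_i\subseteq V_1$, centred at the $x_i$, of radius less than $\epsilon/3$. Take them so small that $U_j\cap x_i^\perp=\eset$ for $i\neq j$, and that any set meeting every $U_i$ spans $V$. The triangle inequality gives:
\begin{itemize}
\item[$(\star)$] a compact subset of $\bigcup_iU_i$ that meets every $U_i$ is at distance less than $\epsilon$ from~$X$.
\end{itemize}

\smallskip

(a) Choose orbits $O_1,\dots,O_k$ with $\{O_1,\dots,O_k\}=\mathcal O$. Note that $O_i=-O_i$. By Theorem~\ref{thm:minimal}(c), each $x_i$ is the limit of the normalizations of a sequence of distinct positive roots in $O_i$. Take $\rho_i$ far enough along the $i$-th sequence. By Lemmas~\ref{lem:basic}(a) and~\ref{lem:contract}, we then have, for all $i\neq j$,
\begin{equation}\label{eq:pingpong}
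\h{\rho_i}\in U_i,\qquad B(\rho_i,\rho_j)=\varphi(\rho_i)\varphi(\rho_j)B(\h{\rho_i},\h{\rho_j})<-1,\qquad s_{\rho_i}\cdot U_j\subseteq U_i.
\end{equation}
So $\Delta':=\{\rho_1,\dots,\rho_k\}$ is generic universal and satisfies (i). The root system $(\Phi',\Delta')$ is irreducible, and it is of indefinite type since $B(\rho_1+\rho_2,\rho_1+\rho_2)<0$.

Write a root of $\Phi'$ as $\pm s_{\rho_{i_1}}\cdots s_{\rho_{i_{r-1}}}(\rho_{i_r})$ with $r$ minimal. Consecutive indices are then distinct, so by~\eqref{eq:pingpong} its normalization lies in $U_{i_1}$. Hence the closure $\h{\Phi'}\cup E'$ of $\h{\Phi'}$ lies in $\bigcup_iU_i$. The set $E'$ is non-empty, so it meets some $U_j$. It is $W'$-stable, so by~\eqref{eq:pingpong} it meets every $U_i$. Now (ii) follows from $(\star)$. Since $\ol{Z'}=\conv(E')$ by Theorem~\ref{thm:hull}, (iii) follows from (ii) and~\eqref{eq:conv}.

\smallskip

(b) By Theorem~\ref{thm:minimal}(a), the orbit $W\cdot z$ meets every $U_i$. Let $G$ consist of one point of this orbit in each $U_i$, and apply $(\star)$ and~\eqref{eq:conv}.
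\end{proof}

\appendix
\section{Orbits in the whole projective space}

Apart from the affine case, the proof in \S\ref{se:minimal} does not use that the starting point lies in $\cone(\Delta)$. It therefore yields a stronger statement. For $Y\subseteq V$, let $[Y]\subseteq\mathbb P(V)$ be the set of lines through nonzero vectors of $Y$.

\begin{thm}\label{thm:proj}
Let $(\Phi,\Delta)$ be irreducible and of indefinite type, with $V=\Span(\Delta)$. Then every non-empty, relatively closed, $W$-stable subset of $\mathbb P(V)\setminus[V^\perp]$ contains $[E]$.
\end{thm}

\begin{proof}
Let $\real v$ belong to the subset, and let $x=\lim\h{\rho_n}\in E$. By Lemma~\ref{lem:irred}, $x\notin V^\perp$ and $W(v)$ spans $V$. So $B(x,w(v))\neq0$ for some $w\in W$. By~\eqref{eq:limit}, the lines $\real\,s_{\rho_n}w(v)$ converge to $\real x$.
\end{proof}

\begin{rem}
Let $Q$ be the isotropic cone of $B$. For non-degenerate $B$ and subsets of $[Q]$, this statement is obtained in~\cite[Appendix~A]{DHR} by combining minimality with the results of~\cite{benoist:asym,BH}. Remark~A.5(2) there raises the problem of avoiding~\cite{benoist:asym}. Remark~A.6(1) asks whether the statement holds for subsets of $[Q]\setminus[V^\perp]$ when $B$ is degenerate. Theorem~\ref{thm:proj} settles both points.
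\end{rem}

\begin{thebibliography}{HMN19}

\bibitem[AG20]{AG} R.~Aoun and Y.~Guivarc'h, \emph{Random matrix products when the top Lyapunov exponent is simple}, J. Eur. Math. Soc. \textbf{22} (2020); arXiv:1705.09593.

\bibitem[Ben97]{benoist:asym} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. \textbf{7} (1997), 1--47.

\bibitem[Ben00]{benoist:cones} Y.~Benoist, \emph{Automorphismes des c\^ones convexes}, Invent. Math. \textbf{141} (2000), 149--193.

\bibitem[BH04]{BH} Y.~Benoist and P.~de~la~Harpe, \emph{Adh\'erence de Zariski des groupes de Coxeter}, Compos. Math. \textbf{140} (2004), 1357--1366.

\bibitem[DHR16]{DHR} M.~Dyer, C.~Hohlweg and V.~Ripoll, \emph{Imaginary cones and limit roots of infinite Coxeter groups}, Math. Z. \textbf{284} (2016), 715--780; arXiv:1303.6710.

\bibitem[Dye90]{dyer:ref} M.~Dyer, \emph{Reflection subgroups of Coxeter systems}, J. Algebra \textbf{135} (1990), 57--73.

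\bibitem[Dye12]{dyer:imc} M.~Dyer, \emph{Imaginary cone and reflection subgroups of Coxeter groups}, arXiv:1210.5206.

\bibitem[Edg09]{edgar} T.~Edgar, \emph{Dominance and regularity in Coxeter groups}, Ph.D. thesis, University of Notre Dame, 2009.

\bibitem[HLR14]{HLR} C.~Hohlweg, J.-P.~Labb\'e and V.~Ripoll, \emph{Asymptotical behaviour of roots of infinite Coxeter groups}, Canad. J. Math. \textbf{66} (2014), 323--353; arXiv:1112.5415.

\bibitem[HMN19]{HMN} A.~Higashitani, R.~Mineyama and N.~Nakashima, \emph{Distribution of accumulation points of roots for type $(n-1,1)$ Coxeter groups}, Nagoya Math. J. \textbf{235} (2019); arXiv:1212.6617.

\bibitem[HPR13]{HPR} C.~Hohlweg, J.-P.~Pr\'eaux and V.~Ripoll, \emph{On the limit set of root systems of Coxeter groups acting on Lorentzian spaces}, arXiv:1305.0052.

\bibitem[Hum90]{humphreys} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

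\bibitem[Kac90]{kac} V.~G.~Kac, \emph{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Kra09]{krammer} D.~Krammer, \emph{The conjugacy problem for Coxeter groups}, Groups Geom. Dyn. \textbf{3} (2009), 71--171.

\end{thebibliography}

\end{document}
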